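# A short proof of the dispersive estimates for spherical Schrödinger operators with arbitrary boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzleitner, Kostenko and Teschl proved dispersive estimates for all self-adjoint realizations of $-d^2/dx^2+l(l+1)/x^2$, $|l|<1/2$, on the half-line. We derive their theorems from one pointwise bound on the generalized eigenfunctions and one integration by parts. The proof uses no Wiener algebra, no Bessel identities and no explicit propagator, and it is uniform in the boundary condition.

## 1. Results

Let $|l|<1/2$, $\tau=-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}$ and $W(f,g)=fg'-f'g$. The expression $\tau$ is limit circle at $0$ and limit point at $\infty$. Its self-adjoint realizations $H_\alpha$ in $L^2(0,\infty)$, $\alpha\in[0,\pi)$, are the restrictions of the maximal operator given by

$$
\lim_{x\to0}W(f,\phi_0)=0,\qquad \phi_0(x)=ax^{l+1}+bx^{-l},\qquad a=\cos\alpha,\quad b=\frac{\sin\alpha}{2l+1}. \tag{1}
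$$

This is the parametrization of [HKT]. Let $P_c$ be the projection onto the continuous subspace of $H_\alpha$. The spaces $L^p(w)$ carry the norms $\|wf\|_p$.

**Theorem A** ([HKT, Theorems 1.1 and 1.2]). *Put $w=1$ if $l\le0$ and $w(x)=\max(x^{-l},1)$ if $l>0$. As $|t|\to\infty$:*

1. *$\|e^{-itH_\alpha}P_c\|_{L^1(w)\to L^\infty(1/w)}=O(|t|^{-1/2})$ for $\alpha\ne\pi/2$.*
2. *$\|e^{-itH_{\pi/2}}\|_{L^1(w)\to L^\infty(1/w)}$ is $O(|t|^{-1/2})$ if $l\le 0$ and $O(|t|^{-1/2+l})$ if $l>0$. The last estimate is sharp.*

### Previous proofs

Kovařík and Truc [KT] treated $\alpha=0$, where no weight is needed. They computed the propagator from Weber's second exponential integral. The case $\alpha=\pi/2$ is handled in the same way in [HKT]. Garofalo and Staffilani [GS] also use the explicit kernel, for a unitarily equivalent operator.

For the other values of $\alpha$, the only proof I know is that of [HKT] (see also [H]). It computes the Weyl function and splits the kernel into three Bessel integrals, two of which are treated separately for $l\le0$ and $l>0$. Two criteria going back to Beurling then place each factor in the Wiener algebra. A Wiener-algebra version of van der Corput's lemma gives the decay, and a further argument identifies the improper integral with the kernel of the propagator.

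### What is new

We replace both arguments by a single elementary one, which proves more. Define

$$
m=\max(l,0),\qquad L=|b/a|^{1/(2l+1)}\in[0,\infty],\qquad w_\rho(x)=\max(1,\rho/x)^{m}.
$$

Thus $w=w_1$. The length $L$ is the distance at which the two terms of $\phi_0$ have equal size. It is infinite only for $\alpha=\pi/2$.

**Theorem B.** *There is a constant $C$, depending only on $l$, such that for all $\alpha\in[0,\pi)$ and $t\neq0$,*

$$
\|e^{-itH_\alpha}P_c\|_{L^1(w_\rho)\to L^\infty(1/w_\rho)}\le C|t|^{-1/2},\qquad \rho=\min(L,|t|^{1/2}).
$$

The two decay rates in Theorem A correspond to the two entries of this minimum.

The simplification comes from replacing the Wiener norm of an amplitude $B\in C^1(0,\infty)$ by the pointwise quantity

$$
[B](k)=|B(k)|+k|B'(k)|.
$$

It satisfies

$$
[B_1B_2]\le[B_1][B_2],\qquad [B(\lambda\,\cdot)](k)=[B](\lambda k)\quad(\lambda>0). \tag{2}
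$$

It can be estimated directly from the differential equation, and it is allowed to blow up at $k=0$. This is why all $\alpha$ and both signs of $l$ can be treated together.

The tools are classical. Lemma 1 is the usual van der Corput argument (cf. [S, Ch. VIII]), and Lemma 2 uses variation of constants. The idea of getting uniformity in $x$ from dilation invariance is already in [HKT]. We use only textbook facts about ordinary differential operators and no estimate from the papers above.

Section 6, which is not needed for Theorems A and B, applies the same proof to critical and supercritical potentials. Until then, $C$ denotes positive constants that depend only on $l$.

## 2. One integration by parts

**Lemma 1.** *Let $0\le\sigma<1$ and $t\ne0$. Suppose that $[B](k)\le M\max\big(1,(k|t|^{1/2})^{-\sigma}\big)$ for all $k>0$. Then, for every $\xi\in\mathbb R$ and every compact interval $I\subset(0,\infty)$,*

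$$
\Big|\int_I e^{-itk^2+i\xi k}B(k)\,dk\Big|\le\Big(6+\frac1{1-\sigma}\Big)M|t|^{-1/2}.
$$

*Proof.* By complex conjugation and rescaling, we may assume $t=M=1$. After completing the square, we must estimate $\int_Ie^{-i(k-p)^2}B\,dk$ with $p=\xi/2$.

The part of $I$ where $k\le1$ or $|k-p|\le1$ contributes at most $\frac1{1-\sigma}+2$. The rest consists of at most two intervals $J$, on which $k>1$, $|k-p|>1$ and $[B]\le1$. On each of them write

$$
e^{-i(k-p)^2}=\frac{i}{2(k-p)}\,\frac{d}{dk}e^{-i(k-p)^2}
$$

and integrate by parts. This gives

$$
\Big|\int_Je^{-i(k-p)^2}B\,dk\Big|\le1+\frac12\int_J\Big(\frac1{k|k-p|}+\frac1{(k-p)^2}\Big)dk\le2.
$$

The last step is Cauchy–Schwarz, since $1/k$ and $1/(k-p)$ have norm at most $1$ in $L^2(J)$. ∎

## 3. One bound on the eigenfunctions

The equation $\tau v=v$ has the linearly independent Frobenius solutions

$$
v_1(r)=r^{l+1}E_1(r^2),\qquad v_2(r)=r^{-l}E_2(r^2),
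$$

where $E_1,E_2$ are real entire functions with $E_j(0)=1$. Indeed, for the exponent $\beta\in\{l+1,-l\}$, the Taylor coefficients are determined by $2n(2n+2\beta-1)e_n=-e_{n-1}$.

By scaling,

$$
\phi(k,x)=ax^{l+1}E_1(k^2x^2)+bx^{-l}E_2(k^2x^2)
$$

solves $\tau\phi=k^2\phi$. It is a real entire function of $k^2$. It satisfies (1), because $W(\phi,\phi_0)=W(\phi-\phi_0,\phi_0)=O(x^{1-2l})$. For $k>0$,

$$
k^{l+1}\phi(k,x)=c_1v_1(kx)+c_2v_2(kx),\qquad c_1=a,\quad c_2=bk^{2l+1}. \tag{3}
$$

**Lemma 2.** *For $k>0$, a positive multiple $u(k,\cdot)$ of $\phi(k,\cdot)$ has the form*

$$
u(k,x)=\operatorname{Re}\big(e^{ikx}A_x(k)\big),\qquad [A_x](k)\le C\,w_{\min(L,1/k)}(x), \tag{4}
$$

*where $A_x(k)$ tends to a number $\omega(k)$ of modulus one as $x\to\infty$.*

*Proof.* Fix a smooth real function $\chi$ with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$. Put

$$
h_j(r)=e^{-ir}\big(v_j(r)-i\chi(r)v_j'(r)\big),\qquad\text{so that}\qquad v_j=\operatorname{Re}(e^{ir}h_j).
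$$

For $r\ge2$, the differential equation gives

$$
h_j'=-ie^{-ir}(v_j+v_j'')=-ie^{-ir}\,\frac{l(l+1)}{r^2}\,v_j .
$$

Hence $|h_j'|\le Cr^{-2}|h_j|$ there. By Gronwall's inequality, $h_j$ is bounded on $[2,\infty)$. Therefore $h_j'=O(r^{-2})$, and $h_j$ has a limit $z_j$ at infinity. For $r\le1$ we have $h_j=e^{-ir}v_j$, with $v_j$ given by its series. Altogether,

$$
[h_1](r)\le C,\qquad [h_2](r)\le C(1+r^{-m})\qquad(r>0). \tag{5}
$$

For $r\geq2$, $\operatorname{Im}(\overline{h_1}h_2)=W(v_2,v_1)$ is a nonzero constant. So $z_1$ and $z_2$ are linearly independent over $\mathbb R$. Since $c_1,c_2$ are real,

$$
D(k):=|c_1z_1+c_2z_2|\ge C^{-1}(|c_1|+|c_2|)>0.
$$

Let $u$ be the function (3) divided by $D$. Then $u=\operatorname{Re}(e^{ikx}A_x)$ with

$$
A_x(k)=\frac{c_1h_1(kx)+c_2h_2(kx)}{D(k)}, \tag{6}
$$

and the limit of $A_x(k)$ as $x\to\infty$ has modulus one.

We have $[c_j]\le3|c_j|$. Thus $k|D'|\le CD$, and so $[1/D]\le C/D$. Now (2), (5) and (6) give

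$$
[A_x](k)\le C\Big(1+\frac{|c_2|}{|c_1|+|c_2|}\,(kx)^{-m}\Big).
$$

If $m=0$, this is (4). If $m=l>0$, the fraction is at most $\min(1,kL)^{2l+1}\le\min(1,kL)^m$. The second term is then at most $(\min(1/k,L)/x)^m$, which again gives (4). ∎

## 4. The spectral formula

An eigenfunction with amplitude one at infinity is already correctly normalized for the eigenfunction expansion, so no Weyl function has to be computed. This is standard, but we include the proof. It uses three textbook facts.

**(a) Jost solution** (see [CS, Ch. I]). Since the potential is real and integrable at infinity, $\tau F=k^2F$ has a solution with $F\sim e^{ikx}$ and $F'\sim ike^{ikx}$ as $x\to\infty$, for $\operatorname{Im}k\ge0$, $k\ne0$. The functions $F,F'$ are continuous in $(k,x)$, analytic in $\operatorname{Im}k>0$, and real for imaginary $k$.

**(b) Green's function** [T, §9.2]. For $k$ in the open first quadrant, $W(F,\phi)\neq0$, and $(H_\alpha-k^2)^{-1}$ has the symmetric kernel

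$$
G(k;x,y)=\frac{\phi(k,x)F(k,y)}{W(F,\phi)}\qquad(x\le y).
$$

**(c) Stone's formula** [T, §4.1]. The spectral measure of $f$ is the weak limit, as $\varepsilon\downarrow0$, of $\pi^{-1}\operatorname{Im}\langle f,(H_\alpha-\lambda-i\varepsilon)^{-1}f\rangle\,d\lambda$.

**Lemma 3.** *For $f,g\in C_c(0,\infty)$,*

$$
\langle g,e^{-itH_\alpha}P_cf\rangle=\lim_{n\to\infty}\iint\overline{g(x)}\,K_n(x,y)f(y)\,dx\,dy,
$$

*where*

$$
K_n(x,y)=\frac2\pi\int_{1/n}^ne^{-itk^2}u(k,x)u(k,y)\,dk .
$$

*Proof.* Let $k>0$. The solution $u-\operatorname{Re}(\omega F)$ is a combination of $F$ and $\overline F$ that tends to $0$ at infinity, so it vanishes. Hence $W(\omega F,u)=\frac12W(F,\overline F)=-ik\ne0$. It follows that $G$ extends continuously to $k>0$, and for $x\le y$,

$$
G(k;x,y)=\frac ik\,u(k,x)\,\omega F(k,y),\qquad \operatorname{Im}G(k;x,y)=\frac{u(k,x)u(k,y)}{k}.
$$

By (c) with $\lambda=k^2$ and polarization, the spectral measure on $(0,\infty)$ has the kernel $\frac2\pi u(k,x)u(k,y)\,dk$. In particular, it is absolutely continuous there.

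On the positive imaginary $k$-axis, $G$ is continuous and real except at the isolated zeros of the analytic function $W(F,\phi)$. By (c), the spectral measure on $(-\infty,0]$ is carried by a countable set. Thus $P_c=\mathbf 1_{(0,\infty)}(H_\alpha)$, which is the strong limit of $\mathbf 1_{[n^{-2},n^2]}(H_\alpha)$. ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** Put $\Lambda(k)=\max\big(1,(k|t|^{1/2})^{-1}\big)$. Then $\min(L,1/k)\le\Lambda\rho$ and $w_{\Lambda\rho}\le\Lambda^mw_\rho$. So (4) gives

$$
[A_x]\le Cw_\rho(x)\Lambda^m .
$$

Writing $A^+=A$ and $A^-=\overline A$, we have

$$
u(k,x)u(k,y)=\frac14\sum_{\epsilon,\delta=\pm}e^{ik(\epsilon x+\delta y)}A_x^\epsilon(k) A_y^\delta(k),
\qquad [A_x^\epsilon A_y^\delta]\le Cw_\rho(x)w_\rho(y)\Lambda^{2m}.
$$

Since $2m<1$, Lemma 1 applies to each term and yields

$$
|K_n(x,y)|\le C|t|^{-1/2}w_\rho(x)w_\rho(y)
$$

uniformly in $n$. By Lemma 3,

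$$
|\langle g,e^{-itH_\alpha}P_cf\rangle|\le C|t|^{-1/2}\|w_\rho g\|_1\|w_\rho f\|_1
$$

for $f,g\in C_c(0,\infty)$. Density and duality finish the proof. ∎

**Proof of Theorem A.** Since $w_\rho\le\max(1,\rho)^mw$, Theorem B gives

$$
\|e^{-itH_\alpha}P_c\|_{L^1(w)\to L^\infty(1/w)}\le C|t|^{-1/2}\max(1,\rho)^{2m}.
$$

If $\alpha\ne\pi/2$, then $\rho\le L<\infty$, which proves part 1.

If $\alpha=\pi/2$, then $\rho=|t|^{1/2}$, and the bound is $C|t|^{-1/2+m}$ for $|t|\ge1$. In this case $P_c$ is the identity. Indeed, condition (1) is now dilation invariant, so one nonzero eigenvalue would produce uncountably many. Zero is not an eigenvalue either, since $x^{-l}\notin L^2(0,\infty)$. This proves the upper bounds in part 2.

For sharpness, let $l>0$ and consider the Gaussian

$$
\psi(t,x)=s^{l-1/2}x^{-l}e^{-x^2/(4s)},\qquad s=1+it.
$$

Differentiation gives

$$
i\partial_t\psi=-\Big(\frac{l-1/2}{s}+\frac{x^2}{4s^2}\Big)\psi=\tau\psi,
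\qquad W(\psi,x^{-l})=O(x^{1-2l})\quad(x\to0).
$$

Since $\operatorname{Re}(1/s)>0$, the map $t\mapsto\psi(t)$ is $C^1$ in $L^2$ and takes values in the domain of $H_{\pi/2}$. Hence $\psi(t)=e^{-itH_{\pi/2}}\psi(0)$. Finally, $\psi(0)\in L^1(w)$ because $2l<1$, while

$$
\|\psi(t)/w\|_\infty\ge\lim_{x\to0}x^l|\psi(t,x)|=|1+it|^{-1/2+l}.
$$

So the operator norm is bounded below by a positive multiple of $|t|^{-1/2+l}$ for all $|t|\ge1$. ∎

## 6. A by-product: critical and supercritical potentials

Theorem A concerns the couplings $\gamma=l(l+1)\in(-\frac14,\frac34)$. The proof also works for all smaller couplings. The Friedrichs extension at $\gamma=-\frac14$ is covered by [KT].

**Proposition C.** *Let $\gamma\le-\frac14$. Every self-adjoint realization $H$ of $-d^2/dx^2+\gamma/x^2$ in $L^2(0,\infty)$ satisfies $\|e^{-itH}P_c\|_{L^1\to L^\infty}\le C|t|^{-1/2}$ for $t\ne0$, with $C$ depending only on $\gamma$.*

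*Proof.* The boundary condition is again $W(f,\phi_0)\to0$, where $\phi_0$ is a nonzero real zero-energy solution. We only have to change the Frobenius solutions and the coefficients in (3). Below, $E$ and $\widetilde E$ are entire and $E(0)=1$.

If $\gamma=-\frac14$, then $\phi_0=x^{1/2}(a+b\log x)$ with $a,b$ real. Take

$$
v_1=r^{1/2}E(r^2),\qquad v_2=v_1\log r+r^{5/2}\widetilde E(r^2),\qquad (c_1,c_2)=(a-b\log k,\ b).
$$

If $\gamma=-\frac14-\mu^2$ with $\mu>0$, then $\phi_0=\operatorname{Re}(\zeta x^{1/2+i\mu})$ with $\zeta\neq0$. Define real $v_j$ and $c_j$ by

$$
v_1+iv_2=r^{1/2+i\mu}E(r^2),\qquad c_1-ic_2=\zeta k^{-i\mu}.
$$

In both cases put $\phi=k^{-1/2}\big(c_1v_1(kx)+c_2v_2(kx)\big)$. The terms $\log k$ and the factors $k^{\pm i\mu}$ cancel, so $\phi$ extends to a real entire function of $k^2$. It satisfies the boundary condition, because $W(\phi,\phi_0)=O(x^2\log^2x)$.

The functions $v_j$ and $rv_j'$ are bounded near $0$, so (5) holds with $m=0$. Also $[c_1]+[c_2]\le C(|c_1|+|c_2|)$. As in Lemma 2, this gives $[1/D]\le C/(|c_1|+|c_2|)$, and (6) yields $[A_x]\le C$. Lemma 3 and the proof of Theorem B now apply unchanged with $m=0$. ∎

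## References

[CS] K. Chadan and P. C. Sabatier, *Inverse Problems in Quantum Scattering Theory*, 2nd ed., Springer, 1989.

[GS] N. Garofalo and G. Staffilani, *Strichartz estimates for a Schrödinger equation on the half-line with a Neumann boundary condition*, arXiv:2507.19998 (2025).

[H] M. Holzleitner, *Dispersive Estimates for Spherical Schrödinger Equations*, doctoral thesis, University of Vienna, 2018.

[HKT] M. Holzleitner, A. Kostenko and G. Teschl, *Dispersion estimates for spherical Schrödinger equations: the effect of boundary conditions*, Opuscula Math. **36** (2016), 769–786; arXiv:1601.01638.

[KT] H. Kovařík and F. Truc, *Schrödinger operators on a half-line with inverse square potentials*, arXiv:1403.3624 (2014).

[S] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.

[T] G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed., American Mathematical Society, 2014.
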